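\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\hh}{\mathsf h}
\newcommand{\pp}{\mathsf p}
\newcommand{\EE}{\mathsf E}
\title[Small sphere limit of the quasi-local mass]{Optimal embeddings of small spheres and the quasi-local mass with anti de-Sitter reference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the quasi-local energy of Chen, Wang and Yau on small spheres in a spacetime with cosmological constant $\Lambda\le0$. Its limit was known along power series embeddings, with the observer fixed before the limit is taken. We minimize at each radius over all observers and all isometric embeddings in a fixed, scale invariant $C^2$ neighborhood of the round ones. If the momentum vector of the stress-energy tensor, or of the Bel--Robinson tensor in vacuum, is future timelike, the minimum is attained by a unique pair. This pair solves the optimal embedding equation exactly, and we evaluate the limit of its energy. For $\Lambda=0$ and under the dominant energy condition, the limit formula needs no timelike hypothesis. For $\Lambda<0$ the hypothesis cannot be dropped: there are vacuum spacetimes whose small spheres have energy unbounded from below.
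\end{abstract}
\maketitle

\section{Introduction}
Let $(N,g)$ be a time-oriented 4-dimensional spacetime satisfying the Einstein equation
\[ R_{\alpha\beta}-\frac R2g_{\alpha\beta}+\Lambda g_{\alpha\beta}=8\pi T_{\alpha\beta},\qquad \Lambda=-3\kappa^2,\quad\kappa\ge0. \]
The stress-energy tensor $T$ describes the energy of matter. In vacuum, its role is taken by the Bel--Robinson tensor $Q$, which is quadratic in the Weyl tensor $W$. In an orthonormal frame $e_0,\dots,e_3$ at a point $p$, and for $C=C^ie_i$,
\begin{equation}\label{BR}
Q(e_0,e_0,e_0,Ae_0+C)=\Big(\frac12\sum W_{0kmn}^2+\sum W_{0m0n}^2\Big)A+2\sum W_{0m0n}W_{0min}C^i .
\end{equation}
This is non-negative when $Ae_0+C$ is future causal. A quasi-local mass is expected to recover $T$, or $Q$ in vacuum, on spheres $\Sigma_r$ shrinking to $p$. See \cite{BLY,FST,HS} and the survey \cite{Sz}.

The Wang--Yau energy \cite{WY} and its extension to $\Lambda\ne0$ by Chen, Wang and Yau \cite{CWY2} depend on an isometric embedding $Y$ into a reference spacetime and on an observer Killing field $K$. The mass is an infimum over such pairs, and the Euler--Lagrange equation is called the optimal embedding equation. The small sphere limit along a light cone was evaluated in \cite{CWY1} for $\Lambda=0$, and by Chen \cite[Theorems 7.1 and 12.1]{Chen} for $\Lambda<0$. For $\Lambda=0$, spheres in a spacelike hypersurface were treated in \cite{CWWY}. In the time-symmetric case with $\Lambda=0$, Miao, Tam and Xie \cite{MTX} and Miao and Tam \cite{MT} studied local minimality, and \cite{MTX} obtains nearby critical points by perturbation. The theorems of \cite{Chen} leave three points open.

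\medskip
1) The embeddings are power series in $r$ of a prescribed form, and only the leading term of the optimal embedding equation is solved.

2) The limit $r\to0$ is taken before the infimum. The mass requires the opposite order, and the set of observers is not compact.

3) The infimum is evaluated only when $T(e_0,\cdot)$ or $Q(e_0,e_0,e_0,\cdot)$ is timelike.
\medskip

We address all three. Let $m_\delta(\Sigma_r)$ be the infimum of the energy over all observers and all isometric embeddings which, after rescaling, are within $\delta$ of a round sphere in $C^2$. Here $\delta$ is small and independent of $r$. In the timelike case we prove that the infimum is attained by a unique pair, which is an exact optimal embedding. In vacuum,
\[ m_\delta(\Sigma_r)=r^5\min_{\mathbb H^3}F+O(r^6), \]
where $\mathbb H^3$ is the set of future unit timelike vectors at $p$ and
\begin{equation}\label{F}
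F(Ae_0+C)=\frac1{90}\Big[Q(e_0,e_0,e_0,Ae_0+C)+\frac{A^2-|C|^2}{2A}\sum W_{0m0n}^2\Big].
\end{equation}
See Theorems \ref{matter} and \ref{vacuum}. They hold for every smooth family of asymptotically round small spheres. The factor $A^2-|C|^2$ corrects \cite[Theorem 12.1(1)]{Chen}; see Remark \ref{correction}.

The answer to 3) depends on $\Lambda$. For $\Lambda=0$ the timelike hypothesis can be replaced by the dominant energy condition (Theorem \ref{nullflat}). For $\Lambda<0$ it cannot. We find vacuum spacetimes in which $m_\delta(\Sigma_r)=-\infty$ for all small $r$ (Theorem \ref{negative}). In particular, the energy of \cite{CWY2} can be negative in vacuum. The examples are Siklos waves \cite{Siklos}. They should be compared with the pp-waves of Chow \cite{Chow}, where $\Lambda=0$ and the Wang--Yau mass is zero but is not attained.

We do not determine, in the timelike case, the infimum over embeddings that are far from round. Remark \ref{far} explains what remains.

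We do not expand the physical data to high order. Instead we write the energy as a difference of two values of the Hamiltonian of \cite{RT,BY} and expand at a stationary point. The quadratic term is a version of the canonical energy of \cite{HW}, and it involves only linearized fields.

The article is organized as follows. Sections 2 and 3 review the observers and the energy, and Section 4 sets up the small spheres. Section 5 treats the isometric embedding equation and Section 6 expands the energy. In Section 7 we minimize over embeddings, and in Section 8 over observers. Sections 9 and 10 treat the null case for $\Lambda=0$ and $\Lambda<0$.

\section{Anti de-Sitter space and its observers}
The reference spacetime $(\check N,\check g)$ is Minkowski space if $\kappa=0$. If $\kappa>0$, it is the universal cover of the quadric $\langle y,y\rangle=-\kappa^{-2}$ in $\R^{3,2}$. An \emph{observer} is the image of the static Killing field $\partial_t$, normalized by $\min(-\langle\partial_t,\partial_t\rangle)=1$, under an isometry. All isometries are assumed to preserve the time orientation. Let $\mathcal O$ be the set of observers. Fix $o\in\check N$ and an orthonormal frame $e_0,\dots,e_3$ at $o$. For a Killing field $K$ we write
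\[ K(o)=Ae_0+C,\qquad C\perp e_0 . \]

If $\kappa=0$, then $\mathcal O=\mathbb H^3$. If $\kappa>0$, an observer generates the rotations of a negative definite plane in $\R^{3,2}$. This plane has a unique orthonormal basis of the form $U$, $\mathbf a=\sqrt{1+|Z|^2}\,\kappa o+Z$, with $U\in\mathbb H^3\subset T_o\check N$, $Z\in T_o\check N$ and $Z\perp U$. The observer is $K(y)=\kappa(\langle U,y\rangle\mathbf a-\langle\mathbf a,y\rangle U)$. Thus $\mathcal O$ is parametrized by $(U,Z)$, and
\begin{equation}\label{obs}
K(o)=\sqrt{1+|Z|^2}\,U,\qquad \nabla_XK(o)=\kappa\big(\langle U,X\rangle Z-\langle Z,X\rangle U\big).
\end{equation}
When $\kappa=0$ we set $Z=0$.

\begin{lemma}\label{cone}
The function $A$ is proper on $\mathcal O$, and the closure $\mathcal C$ of $\{K/A:K\in\mathcal O\}$ is compact. It contains the Killing field with
\begin{equation}\label{nullK}
K(o)=\ell=e_0+e_3,\qquad \nabla_XK(o)=\kappa\big(\langle\ell,X\rangle e_1-\langle e_1,X\rangle\ell\big).
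\end{equation}
\end{lemma}
\begin{proof}
Properness follows from $A=\sqrt{1+|Z|^2}\,U^0$. Split $Z$ into its parts tangent and normal to a timelike plane containing $e_0$ and $U$. This shows that the components of $U\wedge Z$ are bounded by a constant times $U^0|Z|\le A$. A Killing field is determined by its 1-jet at $o$, so $\mathcal C$ is compact. For \eqref{nullK}, take $U=\cosh j\,e_0+\sinh j\,e_3$ and, if $\kappa>0$, $Z=je_1$. Then let $j\to\infty$.
\end{proof}

\section{Quasi-local energy with anti de-Sitter reference}
Let $\Sigma\subset N$ be a spacelike 2-sphere with induced metric $\sigma$ and mean curvature vector $H$. For an orthonormal normal frame with $\nu$ outward spacelike and $n$ future timelike, write
\[ H=-\hh\,\nu+\pp\,n,\qquad \alpha=\langle\nabla\nu,n\rangle . \]
We assume $\hh>|\pp|$, and denote by $\alpha_H$ the form $\alpha$ in the frame where $\pp=0$. Let $Y:\Sigma\to\check N$ be an isometric embedding. The same quantities on $Y(\Sigma)$ carry a subscript $0$, and we assume $\hh_0>|\pp_0|$. Along $Y$, decompose a future timelike Killing field as
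\[ K=a\,n_0+b\,\nu_0+w,\qquad w\in T\Sigma . \]
Put $\mathsf n=\sqrt{a^2-b^2}$, $\mathsf d=\dv w$ and
$\mathcal G(t)=\sqrt{\mathsf n^2t^2+\mathsf d^2}-\mathsf d\sinh^{-1}\frac{\mathsf d}{\mathsf nt}$.
The energy of \cite{CWY2} is
\begin{equation}\label{def}
E(\Sigma,Y,K)=\frac1{8\pi}\int_\Sigma\big[\mathcal G(|H_0|)-\mathcal G(|H|)+(\alpha_{H_0}-\alpha_H)(w)\big]d\Sigma .
\end{equation}
For $\kappa=0$ it is the Wang--Yau energy. It is homogeneous of degree one in $K$, and it is unchanged when an isometry acts on both $Y$ and $K$. A pair \emph{solves the optimal embedding equation} if $Y$ is a critical point of $E(\Sigma,\cdot,K)$ among isometric embeddings.

The next formula is a form of the gauge minimization in \cite[Proposition 2.1]{WY}. Set
\[ I=a\hh+b\pp,\quad J=a\pp+b\hh,\quad I_0=a\hh_0+b\pp_0,\quad J_0=a\pp_0+b\hh_0 . \]
Since $K$ is Killing, $\mathsf d=\langle K,H_0\rangle=-J_0$.

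\begin{lemma}
For any choice of the two normal frames,
\begin{equation}\label{frame}
8\pi E=\int_\Sigma\big[I_0-I+(\alpha_0-\alpha)(w)+\Gamma\big]d\Sigma,
\end{equation}
where $\Gamma=\max_{\phi\in\R}\{I(1-\cosh\phi)-J\sinh\phi+J_0\phi\}$ at each point.
\end{lemma}
\begin{proof}
Let $\tanh\psi_K=b/a$, $\tanh\psi_H=\pp/\hh$ and $\psi=\psi_K+\psi_H$. Then $I\cosh\phi+J\sinh\phi=\mathsf n|H|\cosh(\phi+\psi)$, so $I-\Gamma=\mathcal G(|H|)-\mathsf d\psi$. Also $\alpha_H=\alpha+d\psi_H$. Integrating by parts,
\[ \int_\Sigma[I-\Gamma+\alpha(w)]=\int_\Sigma[\mathcal G(|H|)+\alpha_H(w)-\mathsf d\psi_K]. \]
The same identity holds for the reference data, for which $\Gamma=0$. Subtract the two.
\end{proof}

The maximum is attained where $I\sinh\phi+J\cosh\phi=J_0$. Near $\{I>0,\ J=J_0\}$ this equation has a unique small solution, which is smooth in $(I,J,J_0)$, and
\begin{equation}\label{Gamma}
\Gamma=\frac{(J-J_0)^2}{2I}+O(|J-J_0|^3).
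\end{equation}
For our surfaces, \eqref{frame} therefore extends $E$ smoothly to all Killing fields near $\mathcal C$, whatever their causal character. This is the source of the uniformity in the observer.

\section{The small spheres}
Fix $p\in N$ and an orthonormal frame at $p$ with $e_0$ future timelike. We identify $T_pN$ and $T_o\check N$ with $(\R^{3,1},\eta)$. Let $B$ be the closed unit ball of $\{x^0=0\}$ and $\iota:S^2=\partial B\to\R^{3,1}$ the inclusion. The round metric is $\tilde\sigma$, with gradient $\tilde\nabla$ and Laplacian $\tD$.

A \emph{family of small spheres} is
\[ \Sigma_r=\exp_p\big(rX_r(S^2)\big), \]
where $X_r(x)\in T_pN$ is smooth in $(r,x)\in[0,r_0)\times S^2$ and $X_0=\iota+x_*$ for a constant vector $x_*$. The light cone cuts of \cite{CWY1,Chen} are given by $X_r=\iota+e_0$. Geodesic spheres about $p$ in a spacelike hypersurface normal to $e_0$ are another example.

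\begin{definition}
A smooth isometric embedding $Y:\Sigma_r\to\check N$ is \emph{$\delta$-round} if, after composition with an isometry of $\check N$,
\[ \|r^{-1}\exp_o^{-1}\circ Y-X_0\|_{C^2(S^2)}<\delta . \]
We set $m_\delta(\Sigma_r)=\inf\{E(\Sigma_r,Y,K):Y\text{ is $\delta$-round},\ K\in\mathcal O\}$.
\end{definition}

The embeddings of \cite{CWY1,Chen} are $\delta$-round for small $r$. For small $\delta$ and $r$, a $\delta$-round surface is acausal and has $\hh_0>|\pp_0|$. Its projection along any observer is thus embedded, and all these pairs are allowed in \cite{CWY2,Chen}.

We now rescale. Extend $X_r$ to a smooth family of embeddings $\Psi_r$ of $\{|x|<2\}\subset\R^4$ with $\Psi_0(x)=x+x_*$. Put
\[ g_r=r^{-2}(\exp_p\circ\, r\Psi_r)^*g,\qquad \check g_r=r^{-2}(\exp_o\circ\, r\Psi_r)^*\check g . \]
By the expansion of a metric in normal coordinates, these are smooth in $r$ up to $r=0$, and
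\[ \check g_0=\eta,\qquad g_r=\check g_r+r^2h_r \]
with $h_r$ smooth in $r$. The linearized curvature of $h_0$ is the constant tensor $R(p)-\check R(o)$. In vacuum this is $W(p)$.

A Killing field $K$, pulled back and multiplied by $r$, becomes a Killing field $K_r$ of $\check g_r$. It is linear in $K$ and smooth in $r$, and $K_0$ is the constant field $K(o)$. The energy of $\Sigma_r$ is $r$ times the energy of $S^2$ with respect to $(g_r,\check g_r,K_r)$.

It is convenient to separate the two roles of $r$. Let
\[ g_{r,s}=\check g_r+sh_r, \]
so that $s=r^2$ is the physical case. Let $T_{r,s}$ be the stress-energy tensor of $g_{r,s}$ for the cosmological constant $r^2\Lambda$. We write $\mathcal E(Y)$ for the energy of $S^2$ with respect to $(g_{r,s},\check g_r,K_r)$. The field $K$ ranges over a small compact neighborhood $\mathcal C'$ of $\mathcal C$ in $\{A=1\}$, and we extend to positive multiples by homogeneity.

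\section{Isometric embeddings of nearly round spheres}
Write a map near $\iota$ as $Y=\iota+\xi e_0+V$, where $V=v+\varphi x$ takes values in $\R^3$ and $v$ is tangent to $S^2$. Let $\mathcal V$ be the space of those $V$ that are $L^2$-orthogonal to the Killing fields of $\R^3$. We call $Y$ \emph{normalized} if $V\in\mathcal V$ and $\xi\perp1,x^1,x^2,x^3$.

These ten conditions say that $Y-\iota$ is orthogonal to the Killing fields of $\eta$. The Killing algebra of $\check g_r$ converges to that of $\eta$. Hence, by the inverse function theorem on the isometry group, for small $\delta$ and $r$ every $\delta$-round embedding can be moved by an isometry to a normalized one with $\|Y-\iota\|_{C^2}\le c\delta$. Here $c$ is an absolute constant.

Let $\sigma$ be a metric near $\tilde\sigma$, and let $\sigma_Y$ be the metric induced by $Y$ from a reference metric near $\eta$. Define $\Phi(Y)=(\Phi_1,\Phi_2)$ as follows. The tensor $\Phi_1$ is the $\sigma$-tracefree part of $\sigma_Y$, which we identify with its $\tilde\sigma$-tracefree part. With $\mathcal K$ the Gauss curvature,
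\[ \Phi_2\,dS^2=(\mathcal K_{\sigma_Y}+1)\,dA_{\sigma_Y}-(\mathcal K_\sigma+1)\,dA_\sigma . \]
Then $\Phi_1$ is a smooth function of the 1-jet of $Y$. By the Gauss equation, $\Phi_2$ is a smooth function of the 2-jet. This classical use of the Gauss equation avoids a loss of derivatives.

\begin{lemma}\label{iso}
A smooth $Y$ near $\iota$ is isometric if and only if $\Phi(Y)=0$. The linearization $\Phi'$ at $(\iota,\eta,\tilde\sigma)$ does not involve $\xi$. It is elliptic in $V$, its kernel in $V$ consists of the Killing fields of $\R^3$, and
\[ \Phi':\mathcal V\cap H^{j+2}\to H^{j+1}\times H^j \]
is an isomorphism for every integer $j$.
\end{lemma}
\begin{proof}
If $\Phi(Y)=0$, then $\sigma_Y=e^{2\omega}\sigma$ and $-\Delta_\sigma\omega+e^{2\omega}-1=0$. So $\omega=0$ by the maximum principle. The converse is clear.

The first variation of $\sigma_Y$ is $\mathcal L_v\tilde\sigma+2\varphi\tilde\sigma$, so
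\[ \Phi'(V)=\big(\mathcal L_v\tilde\sigma-(\dv v)\tilde\sigma,\ (2-\tD)\varphi+2\dv v\big). \]
The conformal Killing operator on $S^2$ is elliptic and onto, with a six-dimensional kernel, and $2-\tD$ is invertible. Hence $\Phi'$ is onto with a six-dimensional kernel. This kernel contains the Killing fields of $\R^3$.
\end{proof}

By the implicit function theorem in $H^{j+2}$, with $j$ large, every small smooth $\xi$ determines a unique small $V\in\mathcal V$ for which $Y$ is isometric. It depends smoothly on $\xi$ and on the metrics, and it is smooth by elliptic regularity.

\section{The expansion of the energy}
In this section $h_r$ is either the tensor of Section 4 or zero. Let $Y_s$ be isometric embeddings of $(S^2,g_{r,s})$ into $\check g_r$, depending smoothly on $(r,s,K)$, with $Y_0=\iota$.

\begin{proposition}\label{expand}
There is a vector field $K'$ along $B$, smooth in $(r,s,K)$ and equal to $K_r$ at $s=0$, such that
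\begin{equation}\label{exp}
\mathcal E(Y_s)=\int_BT_{r,s}(n,K')\,dv+s^2q(r,K)+O(s^3).
\end{equation}
Here $n$ and $dv$ are the unit normal and volume form of $B$ in $g_{r,s}$. The function $q$ is smooth, and the remainder is $s^3$ times a smooth function of $(r,s,K)$.
\end{proposition}
\begin{proof}
Let $\gamma_s$ and $k_s=\langle\nabla n,\cdot\rangle$ be the data induced on $B$ by $g_{r,s}$. Extend $Y_s$ smoothly to embeddings $\bar Y_s$ of $B$, with $\bar Y_0$ the inclusion, so that $d\bar Y_s$ takes the $\gamma_s$-unit normal of $S^2$ to a unit normal of $Y_s(S^2)$. Let $(\check\gamma_s,\check k_s)$ be the data induced by $\bar Y_s$. Then all components of $\gamma_s-\check\gamma_s$ vanish on $S^2$.

Let $\mathsf N$ and $\mathsf X$ be the lapse and shift of $K_r$ along $\bar Y_s$, and put $K'=\mathsf Nn+\mathsf X$. With $\mathsf N,\mathsf X$ fixed, consider
\[
\begin{split}
\mathcal H(\gamma,k)=\frac12\int_B\Big[&\mathsf N\big(R_\gamma+(\tr k)^2-|k|^2-2r^2\Lambda\big)\\
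&-\langle k-(\tr k)\gamma,\mathcal L_{\mathsf X}\gamma\rangle\Big]dv_\gamma+\int_{S^2}\mathsf N\hh\,dA .
\end{split}
\]
Use the normal frames of $S^2$ given by the two hypersurfaces. Then $\pp=\tr_{S^2}k$ and $\alpha=-k(\nu,\cdot)$. The constraint equations and an integration by parts give
\[ \mathcal H(\gamma_s,k_s)=8\pi\int_BT_{r,s}(n,K')+\int_{S^2}[I+\alpha(w)],\qquad
\mathcal H(\check\gamma_s,\check k_s)=\int_{S^2}[I_0+\alpha_0(w)]. \]
By \eqref{frame},
\begin{equation}\label{ham}
8\pi\mathcal E(Y_s)=8\pi\int_BT_{r,s}(n,K')+\mathcal H(\check\gamma_s,\check k_s)-\mathcal H(\gamma_s,k_s)+\int_{S^2}\Gamma .
\end{equation}

We claim that $(\check\gamma_s,\check k_s)$ is a stationary point of $\mathcal H$ for variations $(\dot\gamma,\dot k)$ with $\dot\gamma=0$ on $S^2$. The interior term of the first variation is the adjoint of the linearized constraint map applied to $(\mathsf N,\mathsf X)$. It vanishes, because $(\mathsf N,\mathsf X)$ comes from a Killing field of a vacuum spacetime \cite{Mon,BC}. No derivative of $k$ occurs in $\mathcal H$. So the only boundary terms not proportional to $\dot\gamma$ are
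\[ \tfrac12\mathsf N(\dv\dot\gamma-d\tr\dot\gamma)(\nu)+\mathsf N\dot\hh . \]
They cancel, since $(\dv\dot\gamma-d\tr\dot\gamma)(\nu)=-\tr_{S^2}\nabla_\nu\dot\gamma=-2\dot\hh$ when $\dot\gamma=0$ on $S^2$. This proves the claim.

The two sets of data differ by $O(s)$. By the claim and \eqref{Gamma}, the last three terms of \eqref{ham} add up to a smooth function that is $O(s^2)$.
\end{proof}

Taking $h_r=0$ shows that $\iota$ is a critical point of $\mathcal E$ when $s=0$, as was proved in \cite{CWY2}. We next compute $q$ at $r=0$. Our convention is that $R_{ijij}$ is a sectional curvature.

\begin{proposition}\label{quad}
Let $r=0$, and suppose that the linearized curvature of $h_0$ is a constant Weyl tensor $W$. Put $\EE_{ij}=W_{0i0j}$, and let $P$ be the degree three spherical harmonic part of $(C\cdot x)\EE(x,x)$. Let $\xi$ be the coefficient of $e_0$ in $\partial_sY_s|_{s=0}$. There is a function $f_0$ on $S^2$, depending only on $h_0$ and zero if $h_0=0$, such that
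\begin{equation}\label{q}
q(0,K)=F(K(o))+\frac A{32\pi}\int_{S^2}\psi\,\tD(\tD+2)\psi,\qquad \psi=f_0-\xi-\frac P{6A}.
\end{equation}
\end{proposition}
\begin{proof}
Now $T_{0,s}=O(s^2)$. Up to $O(s^3)$, the integral in \eqref{exp} is therefore independent of $Y_s$ and of its extension. In particular $q(0,K)$ does not depend on the extension.

Let $\dot\gamma$ and $\dot k$ be the derivatives of $\gamma_s-\check\gamma_s$ and $k_s-\check k_s$ at $s=0$. At $s=0$ the data are flat, $\mathsf N=A$, $\mathsf X=C$ and $I=2A$. The first variation of $\frac12\int R+\int\hh$ is $-\frac12\int\langle G,\dot\gamma\rangle$, with $G$ the Einstein tensor. Put $\chi=C\cdot x$. Then \eqref{ham} and \eqref{Gamma} give
\begin{equation}\label{q1}
\begin{split}
8\pi q={}&\frac A2\int_B\big(|\dot k|^2-(\tr\dot k)^2\big)+\frac A4\int_B\langle\dot G,\dot\gamma\rangle\\
&+\frac12\int_B\langle\dot k-(\tr\dot k)\gamma_0,\partial_C\dot\gamma\rangle+\frac1{4A}\int_{S^2}(A\tr_{S^2}\dot k+\chi\dot\hh)^2 .
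\end{split}
\end{equation}

By the Gauss equation, the linearized Ricci tensor of $\dot\gamma$ is $\EE$. A direct computation shows that the same is true of $(1-|x|^2)\EE$. In dimension three their difference has zero linearized curvature, so it equals $\mathcal L_{V'}\gamma_0$ for a vector field $V'$ on $B$. The difference vanishes on $S^2$. By Lemma \ref{iso} we may subtract a Killing field so that $V'=0$ on $S^2$, and then $\nabla V'=0$ there as well. Replacing $\bar Y_s$ by $\bar Y_s+sV'$, we may assume
\[ \dot\gamma=(1-|x|^2)\EE,\qquad \dot G=\EE,\qquad \dot\hh=\rho:=\EE(x,x). \]

The Codazzi equation reads $\partial_i\dot k_{jm}-\partial_j\dot k_{im}=W_{ijm0}$. Hence
\[ \dot k=k^W+\nabla^2f,\qquad k^W_{jm}=\tfrac13x^i(W_{ijm0}+W_{imj0}), \]
for a function $f$ on $B$. The graph of $s\bar\xi$ has second fundamental form $s\nabla^2\bar\xi+O(s^2)$, so we may take $f|_{S^2}=f_0-\xi$ with $f_0$ as stated. The tensor $k^W$ is tracefree and divergence free. The vector field $k^W(x,\cdot)$ is divergence free and tangent to the spheres about the origin. It follows that $\int_B\langle k^W,\nabla^2f\rangle=0$ and $\tr_{S^2}k^W=0$.

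We use $\int_Bx^ix^j=\frac{4\pi}{15}\delta^{ij}$, the Bianchi identity and Reilly's formula. With $\lambda=\EE(C,x)$, the four terms of \eqref{q1} are
\begin{align*}
&\frac{2\pi A}{45}\sum W_{0kmn}^2-A\int_{S^2}\Big(f_\nu^2+f_\nu\tD f+\frac12|\tilde\nabla f|^2\Big),\\
&\frac{2\pi A}{15}|\EE|^2,\\
&\frac{8\pi}{45}\sum W_{0m0n}W_{0min}C^i-\int_{S^2}\big(\chi\rho f_\nu+(4\chi\rho-2\lambda)f\big),\\
&\frac1{4A}\int_{S^2}(A\tD f+2Af_\nu+\chi\rho)^2 .
\end{align*}
In the third we used $\partial_C\dot\gamma=-2\chi\EE$, integrated by parts, and applied $\frac12\dv(\chi\tilde\nabla\rho)=\lambda-4\chi\rho$ on $S^2$.

The terms with $f_\nu$ cancel in the sum. Since $\chi\rho=P+\frac25\lambda$, we have $\frac12\tD(\chi\rho)-4\chi\rho+2\lambda=-10P$. By \eqref{BR},
\[
\begin{split}
8\pi q={}&\frac{8\pi}{90}Q(e_0,e_0,e_0,K(o))+\frac{2\pi A}{45}|\EE|^2\\
&+\int_{S^2}\Big[\frac A4f\tD(\tD+2)f-10fP+\frac{\chi^2\rho^2}{4A}\Big].
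\end{split}
\]
As $\tD(\tD+2)P=120P$, the integral equals
\[ \frac A4\int_{S^2}\psi\tD(\tD+2)\psi+\frac1A\int_{S^2}\Big(\frac14\chi^2\rho^2-\frac56P^2\Big). \]
Finally,
\[ \int_{S^2}\chi^2\rho^2=\frac{4\pi}{105}\big(2|C|^2|\EE|^2+8|\EE C|^2\big),\qquad
\int_{S^2}P^2=\int_{S^2}\chi^2\rho^2-\frac{16\pi}{75}|\EE C|^2 . \]
So $\int_{S^2}(\frac14\chi^2\rho^2-\frac56P^2)=-\frac{2\pi}{45}|C|^2|\EE|^2$, and \eqref{q} follows.
\end{proof}

\section{Optimal embedding equation}
We first minimize over normalized embeddings, with the Killing field fixed.

\begin{proposition}\label{min}
There are absolute constants $\delta_1,c_1>0$ with the following property. For small $r,s$ and all $K\in\mathcal C'$ there is a smooth normalized isometric embedding $Y_*=Y_*(r,s,K)$, smooth in the parameters and equal to $\iota$ at $s=0$, such that
\[ \mathcal E(Y)\ge\mathcal E(Y_*)+c_1\|Y-Y_*\|_{H^2}^2 \]
for every normalized isometric embedding $Y$ with $\|Y-\iota\|_{C^2}\le\delta_1$.
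\end{proposition}
\begin{proof}
In \eqref{frame}, take $n_0$ proportional to the normal projection of $\partial/\partial x^0$. The integrand is then a smooth function of the 2-jet of $Y$ and of the parameters. We use it to define $\mathcal E(Y)$ also when $Y$ is not isometric. For normalized $Y$ and a multiplier $\mu=(\mu_1,\mu_2)$, let
\[ \mathcal F(Y,\mu)=\mathcal E(Y)+\int_{S^2}\mu\cdot\Phi(Y). \]

Suppose first that $s=0$. Then $\iota$ is critical among isometric embeddings, by Proposition \ref{expand}. By Lemma \ref{iso}, for small $r$ there is a unique $\mu$ with $D_Y\mathcal F(\iota,\mu)=0$. If also $r=0$, every smooth $\xi e_0$ in the normalized directions is the velocity of a curve of normalized isometric embeddings. Differentiate $\mathcal F$ twice along this curve, and use Proposition \ref{quad} with $h_0=0$. We obtain
\begin{equation}\label{hess}
D_Y^2\mathcal F(\xi e_0,\xi e_0)=\frac1{16\pi}\int_{S^2}\xi\tD(\tD+2)\xi\ge c_2\|\xi\|_{H^2}^2 ,
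\end{equation}
because $A=1$ and $\xi$ has no harmonics of degree zero or one.

Consider the system $\Phi(Y)=0$, $D_Y\mathcal F(Y,\mu)=0$ as a map
\[ (Y,\mu)\in H^{j+2}\times(H^{j-1}\times H^j)\longmapsto(H^{j+1}\times H^j)\times H^{j-2}, \]
with $j$ large. The last factor is projected onto the normalized directions. At $r=s=0$ the linearization is triangular:
\begin{itemize}
\item the equation $\Phi=0$ determines the variation of $V$, by Lemma \ref{iso};
\item the $\xi$-component of $D_Y\mathcal F=0$ then determines that of $\xi$, by \eqref{hess};
\item the $V$-component determines that of $\mu$, by the adjoint of $\Phi'$.
\end{itemize}
Each diagonal block is an elliptic isomorphism. Since $\mathcal C'$ is compact, the implicit function theorem gives a solution $(Y_*,\mu_*)$ for small $r,s$, with $Y_*=\iota$ at $s=0$. Up to smooth terms of finite rank, the system is elliptic in the sense of Douglis and Nirenberg near this solution. So the solution is smooth.

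Let $Y$ be as in the statement. Write $Y-Y_*=\xi e_0+V$ and $Y_t=Y_*+t(Y-Y_*)$. Below, $\epsilon$ denotes an absolute multiple of $\delta_1+o(1)$ as $r,s\to0$. Along $Y_t$, the coefficients of $D\Phi_1$ are within $\epsilon$ in $C^1$ of their values at $Y=\iota$, $r=s=0$. Those of $D\Phi_2$ and $D^2_Y\mathcal F(\cdot,\mu_*)$ are within $\epsilon$ in $C^0$. From $\int_0^1D\Phi(Y_t)(Y-Y_*)\,dt=0$ and Lemma \ref{iso} with $j=0$, we get
\[ \|V\|_{H^2}\le\epsilon\|Y-Y_*\|_{H^2}. \]
Taylor's formula and \eqref{hess} now give
\[
\begin{split}
\mathcal E(Y)-\mathcal E(Y_*)&=\int_0^1(1-t)\,D_Y^2\mathcal F(Y_t,\mu_*)(Y-Y_*,Y-Y_*)\,dt\\
&\ge\frac{c_2}2\|\xi\|_{H^2}^2-\epsilon\|Y-Y_*\|_{H^2}^2 .
\end{split}
\]
The proposition follows when $\delta_1$, $r$ and $s$ are small.
\end{proof}

From now on $0<\delta\le\delta_0$, where $\delta_0$ is an absolute constant so small that $\delta_0$-round embeddings can be normalized within distance $\delta_1$ of $\iota$. Define
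\[ e(r,K)=r\,\mathcal E\big(Y_*(r,r^2,K)\big). \]
This is the least energy of $\Sigma_r$ with respect to $K$ among normalized embeddings near $\iota$. It is smooth in $(r,K)$ up to $r=0$, and homogeneous of degree one in $K$. For small $r$ the embeddings $Y_*(r,r^2,K)$ are $\delta$-round. Isometries permute the observers, so
\begin{equation}\label{reduce}
m_\delta(\Sigma_r)=\inf_{K\in\mathcal O}e(r,K).
\end{equation}

\section{Small sphere limit of the quasi-local mass}
The minimization over observers is the same with and without matter.

\begin{lemma}\label{observers}
Suppose that $e(r,K)=r^k[F_0(K(o))+r\mathsf R(r,K)]$ with $\mathsf R$ smooth. Suppose that $F_0$ is positive on non-zero future causal vectors, and that $F_0|_{\mathbb H^3}$ has a unique minimum point $U_*$, which is non-degenerate. Then for small $r$ the infimum $m_\delta(\Sigma_r)$ is attained by a pair that is unique up to isometries of $\check N$. After rescaling, this pair is smooth in $r$ up to $r=0$. It solves the optimal embedding equation, and
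\[ m_\delta(\Sigma_r)=r^kF_0(U_*)+O(r^{k+1}). \]
\end{lemma}
\begin{proof}
By homogeneity and the compactness of $\mathcal C$, we have $r^{-k}e(r,K)\ge cA$ on $\mathcal O$ for small $r$, with $c>0$. Since $A$ is proper, the minimization in \eqref{reduce} takes place in a fixed compact subset of $\mathcal O$. There $r^{-k}e$ converges in $C^2$ to $\sqrt{1+|Z|^2}\,F_0(U)$, by \eqref{obs}. This function has a unique minimum point $(U_*,0)$, which is non-degenerate. Hence $e(r,\cdot)$ has a unique minimum point $K(r)$, and it is smooth in $r$.

By Proposition \ref{min}, any minimizing pair becomes $(Y_*(r,r^2,K(r)),K(r))$ after normalization. Being $\delta$-round is an open condition, so this pair is critical for all variations through isometric embeddings.
\end{proof}

\subsection{Spacetimes with matter}
\begin{theorem}\label{matter}
Let $\Lambda\le0$, let $\Sigma_r$ be a family of small spheres at $p$, and let $0<\delta\le\delta_0$. Write $T(e_0,\cdot)=-\langle\mathsf V,\cdot\rangle$ at $p$.
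\begin{enumerate}
\item Uniformly over all observers,
\[ e(r,K)=\frac{4\pi}3r^3\,T(e_0,Ae_0+C)+O(Ar^4). \]
\item Suppose $\mathsf V$ is future timelike. For small $r$, the infimum $m_\delta(\Sigma_r)$ is attained by a pair that is unique up to isometry and solves the optimal embedding equation. Moreover,
\[ m_\delta(\Sigma_r)=\frac{4\pi}3r^3\sqrt{-\langle\mathsf V,\mathsf V\rangle}+O(r^4). \]
\item If $\mathsf V$ is non-zero and not future causal, then $m_\delta(\Sigma_r)=-\infty$ for small $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the rescaled coordinates, $T_{r,r^2}=r^2T(p)+O(r^3)$. So (1) is Proposition \ref{expand} applied to $Y_*$ at $s=r^2$. On $\mathbb H^3$, the function $-\langle\mathsf V,U\rangle$ is $\sqrt{-\langle\mathsf V,\mathsf V\rangle}$ times the hyperbolic cosine of the distance to a point. Thus (2) follows from Lemma \ref{observers}. In (3), $T(e_0,\cdot)$ is negative on some future null vector. Let $U$ tend to infinity in that direction and use (1).
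\end{proof}

\subsection{Vacuum spacetimes}
\begin{theorem}\label{vacuum}
Let $\Lambda\le0$, let $\Sigma_r$ be a family of small spheres at $p$, and let $0<\delta\le\delta_0$. Suppose $T=0$ near $p$, and let $F$ be given by \eqref{F}.
\begin{enumerate}
\item Uniformly over all observers,
\[ e(r,K)=r^5F(Ae_0+C)+O(Ar^6). \]
\item Suppose $Q(e_0,e_0,e_0,\cdot)$ is timelike. For small $r$, the infimum $m_\delta(\Sigma_r)$ is attained by a pair that is unique up to isometry and solves the optimal embedding equation. Moreover,
\[ m_\delta(\Sigma_r)=\frac{r^5}{90}\min_{Ae_0+C\in\mathbb H^3}\Big[Q(e_0,e_0,e_0,Ae_0+C)+\frac{\sum W_{0m0n}^2}{2A}\Big]+O(r^6). \]
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{expand} to $Y_*$. Since $T_{r,r^2}=0$, we get $e(r,K)=r^5q(0,K)+O(r^6)$ on $\mathcal C'$, with a smooth remainder. By Proposition \ref{quad}, $q(0,K)\ge F(K(o))$.

For the reverse inequality, let $\xi$ be the part of $f_0-P/(6A)$ of degree at least two. At $r=0$, take the normalized isometric embeddings whose $e_0$-component is $s\xi$. For this family \eqref{q} equals $F(K(o))$. Its energy is at least that of $Y_*(0,s,K)$, and the integrals in \eqref{exp} agree up to $O(s^3)$. Hence $q(0,K)=F(K(o))$, which proves (1).

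In (2), $F$ is positive on non-zero future causal vectors. On $\mathbb H^3$, $90F$ is a linear function of $C$ plus
\[ Q(e_0,e_0,e_0,e_0)A+\frac{|\EE|^2}{2A},\qquad A=\sqrt{1+|C|^2}. \]
This is convex in $A$. Its derivative is positive for $A\ge1$, because $Q(e_0,e_0,e_0,e_0)$ is positive and at least $|\EE|^2$. Also $A$ has positive definite Hessian in $C$. So $F|_{\mathbb H^3}$ is proper with positive definite Hessian in $C$, a convexity already used in \cite{CWY1}. Lemma \ref{observers} applies.
\end{proof}

\begin{remark}\label{correction}
In \cite[Theorem 12.1(1)]{Chen}, the last term of \eqref{F} appears without the factor $A^2-|C|^2=1+|Z|^2$. The factor is forced by the homogeneity of the energy in $K$. It equals one at the limiting minimizer, and always when $\kappa=0$. Thus \eqref{F} agrees with \cite{CWY1} and with the infimum in \cite[Theorem 12.1(2)]{Chen}.
\end{remark}

\begin{remark}\label{far}
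Suppose the rescalings of some family of pairs converge smoothly to a pair for the unit sphere in Minkowski space that is admissible in the sense of \cite{WY}. By \cite[Theorem 1.2]{Chow}, the energy of the limit pair is positive unless its embedding is round. So either the family is eventually $\delta$-round, or its energy is at least a positive multiple of $r$. Such families do not lower the limits above. We have no lower bound for families that are not $\delta$-round and have no admissible limit.
\end{remark}

\section{The null case with Minkowski reference}
Let $(k,F_0)$ be $(3,\frac{4\pi}3T(e_0,\cdot))$ in general, and $(5,F)$ if $T=0$ near $p$.

\begin{theorem}\label{nullflat}
If $\Lambda=0$ and the dominant energy condition holds near $p$, then for every family of small spheres
\[ \lim_{r\to0}r^{-k}m_\delta(\Sigma_r)=\inf_{\mathbb H^3}F_0 . \]
\end{theorem}
\begin{proof}
By Section 8 we may assume that $F_0(\ell)=0$ for a future null vector $\ell$. Then $\inf_{\mathbb H^3}F_0=0$, as one sees by letting $U$ tend to infinity in the direction of $\ell$. It follows that $\limsup r^{-k}m_\delta\le0$.

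For the lower bound we use the following case of a theorem of Alaee, Khuri and Yau \cite[Theorem 1.1]{AKY}. Let $\Sigma$ bound a spacelike ball in a spacetime satisfying the dominant energy condition, with $\hh>|\pp|$. Let $K=\nabla u$ be a constant future null vector in $\R^{3,1}$. Suppose $Y(\Sigma)$ has spacelike mean curvature vector and bounds a compact spacelike hypersurface in which the regular level sets of $u$ are discs. Then $E(\Sigma,Y,K)\ge0$. Their energy is the limit of \eqref{def} with $\mathsf n^2=|w|^2+\varepsilon^2$ as $\varepsilon\to0$. It agrees with our extension, since $\mathcal G'(t)=\sqrt{\mathsf n^2+\mathsf d^2/t^2}$ is continuous at $\mathsf n=0$.

The surface $Y_*(S^2)$ bounds a spacelike ball $C^2$-close to $B$. On it $u$ has no interior critical points, and its restriction to the boundary has exactly two, both non-degenerate. So the level sets are discs, and $e(r,K)\ge0$ for null $K$.

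On the future cone, $\partial_AF_0\ge0$ and $\partial_Ae=r^k(\partial_AF_0+O(r))$ uniformly, by homogeneity. On $\mathbb H^3$ we have $A-|C|\le1$. Integrating in $A$ from $|C|$ gives
\[ e(r,Ae_0+C)\ge e(r,|C|e_0+C)-cr^{k+1}\ge-cr^{k+1}.\qedhere \]
\end{proof}

\section{The null case with anti de-Sitter reference}
Let $\kappa>0$. Put $u=x^0-x^3$, $\zeta=x^1+ix^2$ and $\Omega=(1+\kappa x^1)^{-1}$. The Siklos metrics \cite{Siklos}
\begin{equation}\label{siklos}
g=\Omega^2\big(\eta+\mathsf f(\zeta)\,du^2\big)
\end{equation}
satisfy the Einstein equation with
\[ 8\pi T=-\tfrac12\big(\partial_1^2\mathsf f+\partial_2^2\mathsf f-2\kappa\Omega\,\partial_1\mathsf f\big)du^2 . \]
For $\mathsf f=0$ this is anti de-Sitter space. For constants $L\ge1$ and $\mathsf m\ge0$, take
\[ \mathsf f=(1+\kappa x^1)\partial_1\mathsf g-\kappa\mathsf g-\mathsf m|\zeta|^2,\qquad \mathsf g=\operatorname{Re}\big(\zeta^3/3+L\zeta^4/4\big). \]
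As $\mathsf g$ is harmonic, $8\pi T=2\mathsf m\Omega\,du^2$, so the dominant energy condition holds. Let $p$ and $o$ be the origin, with the coordinate frame. If $\mathsf m>0$, then $T(e_0,\cdot)$ is null. If $\mathsf m=0$, the spacetime is vacuum, $W(p)$ is non-zero of type N, and $Q(e_0,e_0,e_0,\cdot)$ is null.

\begin{theorem}\label{negative}
Fix $\kappa>0$ and $\mathsf m\ge0$, and let $L$ be sufficiently large. Let $\Sigma_r$ be the light cone cuts at $p$ in the metric \eqref{siklos}. For every $\delta>0$ and all sufficiently small $r$, there is a $\delta$-round isometric embedding $Y$ of $\Sigma_r$ with
\[ \inf_{K\in\mathcal O}E(\Sigma_r,Y,K)=-\infty . \]
In particular $m_\delta(\Sigma_r)=-\infty$, and the infimum over all pairs is $-\infty$ as well.
\end{theorem}

The field $K=\partial_0+\partial_3$ is null and Killing for every metric \eqref{siklos}, and
\begin{equation}\label{dK}
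K^\flat=-\Omega^2du,\qquad \nabla K^\flat=\tfrac12dK^\flat=d\log\Omega\wedge K^\flat .
\end{equation}
In the reference spacetime it is the field \eqref{nullK}. We shall find $Y$ with $E(\Sigma_r,Y,K)<0$.

Rescale the coordinates by $r$ and the metric by $r^{-2}$. Then $\Omega$ becomes $(1+\kappa rx^1)^{-1}$ and $\mathsf f$ becomes $r^2\mathsf f_r$, where
\[ \mathsf f_r=\mathsf f_0+O(r),\qquad \mathsf f_0=\operatorname{Re}(\zeta^2+\beta\zeta^3)-\mathsf m|\zeta|^2,\qquad \beta=Lr . \]
We treat $\beta\in[0,1]$ as an independent parameter. All error terms below are uniform in $\beta$, hence independent of $L$. In these coordinates the cut is parametrized by $X=\iota+e_0+O(r)$. On it $u$ is a Morse function with two critical points.

\begin{lemma}\label{test}
There is an isometric embedding $Y=X+V+V^3e_0$ into the reference spacetime with $V=r^2V_0+O(r^3)$ in $C^2$. In particular $u\circ Y=u\circ X$. Along the circles of latitude of the round sphere,
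\begin{equation}\label{theta0}
\operatorname{Im}\frac{d(V_0^1+iV_0^2)}{d\zeta}=\operatorname{Im}\Big(\frac12\zeta^2+\beta\zeta^3\Big)+\text{\rm const}.
\end{equation}
\end{lemma}
\begin{proof}
The operator $\Phi'$ does not involve the $e_0$-component. So Lemma \ref{iso} and the implicit function theorem give $V\in\mathcal V$, with $2\,dx\cdot dV_0=\mathsf f_0\,(dx^3)^2$ on $S^2$. If $\mathsf f_0$ is replaced by $\operatorname{Re}\zeta^n$, a solution is
\[ V_0^1+iV_0^2=\frac{n-1}{4(n+1)}\zeta^{n+1}+\frac14\zeta\bar\zeta^n,\qquad V_0^3=\frac12x^3\operatorname{Re}\zeta^n . \]
This is checked using $x^3dx^3=-\operatorname{Re}(\bar\zeta\,d\zeta)$. It contributes $\frac{n-1}2\operatorname{Im}\zeta^n$ to \eqref{theta0}. The term $-\mathsf m|\zeta|^2$ is a function of $x^3$, and is accounted for by $V_0^3$ alone. A Euclidean Killing field contributes a constant.
\end{proof}

Write $\Omega$ and $\Omega_0$ for the values of the conformal factor along $X$ and $Y$. Let $l$ be the arclength on the level curves of $u$, oriented counterclockwise in the $\zeta$-plane. Let $\theta$ and $\theta_0$ be the angles of the outward normals of the plane curves $\zeta\circ X$ and $\zeta\circ Y$. Put $\vartheta=\theta_0-\theta$, which is $O(r^2)$.

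\begin{lemma}\label{nullenergy}
The rescaled energy of $(Y,K)$ satisfies
\[ 8\pi\mathcal E=-\kappa r\int du\oint\Omega_0^2\,\vartheta^2\cos\theta_0\,dl+O(r^6). \]
\end{lemma}
\begin{proof}
Decompose $K=a'n+b'\nu+w'$ along $X$, and $K=an_0+b\nu_0+w$ along $Y$. By \eqref{dK},
\[ w=\varrho w',\qquad \varrho=\Omega_0^2/\Omega^2=1+O(r^3)\ \text{in }C^1 . \]
We have $a^2-b^2=|w|^2$ and $a'^2-b'^2=|w'|^2$. The functions $a+b$ and $a'+b'$ vanish only at one critical point of $u$, while $a-b$ and $a'-b'$ vanish only at the other. Hence
\[ \frac{a+b}{\varrho(a'+b')}=\frac{\varrho(a'-b')}{a-b} \]
is smooth and positive on $S^2$. After a boost of $(\nu_0,n_0)$ we may assume $(a,b)=\varrho(a',b')$.

Since $K$ is Killing for both metrics, $J=-\varrho\dv w'$ and $J_0=-\dv(\varrho w')$. So $J-J_0=O(r^3)$, and $\Gamma=O(r^6)$ by \eqref{Gamma}.

The rest of the integrand in \eqref{frame} is unchanged if both frames are boosted by the same angle. Away from the two critical points we may therefore take $b=b'=0$. Let $t_1=w'/|w'|$, and let $t_2$ be the unit tangent of the level curves. Along $X$ we then have $K=|w'|(n+t_1)$ and $\langle\nu,K\rangle=0$. By \eqref{dK},
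\[
|w'|\hh+\alpha(w')=|w'|\langle\nabla_{t_2}\nu,t_2\rangle-\langle\nu,\nabla_{t_1}K\rangle
=|w'|\big(\langle\nabla_{t_2}\nu,t_2\rangle+\nu(\log\Omega)\big).
\]
Both $t_2$ and $\nu$ are tangent to a null hypersurface $u=\text{const}$, whose induced metric is $\Omega^2|d\zeta|^2$. By the Koszul formula, $\langle\nabla_{t_2}\nu,t_2\rangle$ is the geodesic curvature of the projected curve in this metric, which is $d\theta/dl+\nu(\log\Omega)$. Also $\nu(\log\Omega)=-\kappa r\cos\theta$. Multiplying by $\varrho$,
\[ I+\alpha(w)=|w|\Big(\frac{d\theta}{dl}-2\kappa r\cos\theta\Big). \]
The same computation along $Y$ gives this formula for $I_0+\alpha_0(w)$, with $\theta_0$ in place of $\theta$. By the coarea formula $|w|\,d\Sigma=\Omega_0^2\,du\,dl$, so
\[ 8\pi\mathcal E=\int du\oint\Omega_0^2\Big[\frac{d\vartheta}{dl}-2\kappa r(\cos\theta_0-\cos\theta)\Big]dl+O(r^6). \]
Integrate the first term by parts, using $d\log\Omega_0/dl=\kappa r\sin\theta_0$. The integrand becomes
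\[ -2\kappa r\,\Omega_0^2\big[\vartheta\sin\theta_0+\cos\theta_0-\cos(\theta_0-\vartheta)\big]=-\kappa r\,\Omega_0^2\big[\vartheta^2\cos\theta_0+O(\vartheta^3)\big].\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
The embedding of Lemma \ref{test} is $\delta$-round for small $r$. By that lemma,
\[ \vartheta=r^2\operatorname{Im}\frac{d(V_0^1+iV_0^2)(t_2)}{d\zeta(t_2)}+O(r^3). \]
The field $w$ is within $O(r)$ of its value on the round sphere. So $t_2$ differs from the unit tangent of the circles of latitude by $O(r/|w|)$, and the factor $|w|$ in the measure $|w|\,d\Sigma$ absorbs the denominator. On the round sphere $|w|\cos\theta_0=x^1$. Lemma \ref{nullenergy} and \eqref{theta0} give
\[ 8\pi\mathcal E=-\kappa r^5\int_{S^2}\Big[\operatorname{Im}\Big(\frac12\zeta^2+\beta\zeta^3\Big)+\text{const}\Big]^2x^1\,dS^2+O(r^6). \]
Only the product of the two modes contributes to the integral, which equals
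\[ \beta\int_{-1}^1(1-z^2)^3dz\int_0^{2\pi}\sin2\phi\,\sin3\phi\,\cos\phi\,d\phi=\frac{16\pi}{35}\beta . \]
Put $\beta=Lr$ and undo the scaling. For small $r\le1/L$,
\[ E(\Sigma_r,Y,K)\le r^7\Big(-\frac2{35}\kappa L+c\Big), \]
where $c$ depends only on $\kappa$ and $\mathsf m$. This is negative when $L$ is large.

By Lemma \ref{cone} there are observers $K_j$ with $A_j\to\infty$ and $K_j/A_j\to K$. The energy is continuous on $\mathcal C$, so
\[ E(\Sigma_r,Y,K_j)=A_j\,E(\Sigma_r,Y,K_j/A_j)\longrightarrow-\infty .\qedhere \]
\end{proof}

\begin{remark}
The projections of $Y(\Sigma_r)$ along the $K_j$ are embedded, but we do not claim that they are convex. Theorem \ref{negative} shows that a positivity theorem for the energy of \cite{CWY2} needs an admissibility condition on the observer, even for nearly round embeddings of small spheres in vacuum.
\end{remark}

\end{document}
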